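\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\br}{\operatorname{br}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotcup}{\mathbin{\dot\cup}}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{Exact bipartite Ramsey thresholds for long even cycles\\
in three and four colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all sufficiently large $n$, we determine every complete bipartite
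graph whose three-colourings all contain a monochromatic $C_{2n}$. The
minimal such graphs are $K_{3n,3n}$, $K_{3n-1,3n+2}$ and $K_{3n-2,4n-2}$;
the first is due to Ai and Yin. We prove that the four-colour bipartite
Ramsey number of $C_{2n}$ is exactly $5n-3$ for large $n$, and we find the
exact three- and four-colour numbers of all sufficiently long paths.
The upper bounds pass to a finite weighted profile and count the vertices
which join different monochromatic cores.
\end{abstract}

\section{Introduction}

Write $G\to_r H$ if every $r$-colouring of $E(G)$ contains a monochromatic
copy of $H$. The \emph{bipartite Ramsey number} $\br_r(H)$ is the least $N$
with $K_{N,N}\to_r H$. The path and the cycle with $k$ vertices are denoted
by $P_k$ and $C_k$.

The two-colour problem is well understood. The equality
$\br_2(P_{2n})=2n-1$ is due to Gy\'arf\'as and Lehel~\cite{GL} and to
Faudree and Schelp~\cite{FS}. Yan and Peng~\cite{YP} showed that
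$\br_2(C_{2n})=2n$ for $n\ge5$. For large $n$, Balogh, Kostochka, Lavrov and
Liu~\cite{BKLL} described all complete multipartite graphs $G$ with
$G\to_2C_{2n}$.

For three colours, Buci\'c, Letzter and Sudakov~\cite{BLS} used the
connected-matching method of \L uczak~\cite{Luczak} to show that
$\br_3(C_{2n})$ and $\br_3(P_{2n})$ are both $(3+o(1))n$. They raised the
problem of finding the exact values for long cycles and paths. Ai and
Yin~\cite[Theorem~1.1]{AY} recently solved it for cycles:
\begin{equation}\label{eq:AY}
 \br_3(C_{2n})=3n\qquad\text{for all sufficiently large }n.
\end{equation}
For four colours, a construction of DeBiasio, Gy\'arf\'as, Krueger,
Ruszink\'o and S\'ark\"ozy~\cite{DGKRS} and an upper bound of Buci\'c,
Letzter and Sudakov~\cite{BLSmulti} give
\[
 5n-4\le\br_4(P_{2n})\le\br_4(C_{2n})\le(5+o(1))n.
\]

We extend \eqref{eq:AY} in two directions. The first replaces the balanced
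host by an arbitrary complete bipartite graph.

\begin{theorem}\label{thm:three}
Let $n$ be sufficiently large and let $a\le b$. Then $K_{a,b}\to_3C_{2n}$
if and only if
\[
 a\ge3n,\qquad\text{or}\quad a=3n-1\text{ and }b\ge3n+2,
 \qquad\text{or}\quad a=3n-2\text{ and }b\ge4n-2.
\]
\end{theorem}

The case $a=b$ is \eqref{eq:AY}. We quote the upper bound for $a\ge3n$
from~\cite{AY} and prove the other two thresholds. The second extension
adds a colour.

\begin{theorem}\label{thm:four}
For all sufficiently large $n$,
\[
 \br_4(C_{2n})=5n-3.
\]
More precisely, there is $\eps>0$ such that, for large $n$ and
$b\ge a\ge(5-\eps)n$, we have $K_{a,b}\to_4C_{2n}$ if and only if
$b\ge5n-3$.
\end{theorem}

The same arguments settle the problem of~\cite{BLS} for paths, together
with its four-colour analogue.

\begin{theorem}\label{thm:paths}
For all sufficiently large $k$,
\[
 \br_3(P_k)=3\lceil k/2\rceil-2,\qquad
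 \br_4(P_k)=5\lfloor k/2\rfloor-4.
\]
\end{theorem}

Some lower bound on $n$ is necessary, since $\br_4(C_4)=19$~\cite{DDR}. Our
proof does not give an explicit one. We also do not treat five or more
colours, where even the leading constant is unknown;
see~\cite{BLSmulti}.

\subsection{Lower bounds}

Throughout the paper, $m=n-1$. In the following tables lower-case letters
are single vertices, and each entry is the colour of all edges between the
corresponding sets. In the first table $|B_0|=m-1$, and the other five sets
have size $m$.
\begin{equation}\label{tab:one}
\begin{array}{c|cccccccc}
 &B_0&B_1&B_2&y_1&y_2&y_3&y_4&y_5\\\hline
A_0&0&1&2&1&2&1&2&1\\
A_1&1&2&0&0&1&1&1&0\\
A_2&2&0&1&2&0&2&2&2\\
x_1&0&2&1&0&0&0&0&1\\
x_2&0&2&1&0&0&0&0&2
\end{array}
\end{equation}

\begin{proposition}\label{prop:low1}
For $n\ge3$, the three-colouring \eqref{tab:one} of $K_{3n-1,3n+1}$ has no
monochromatic $C_{2n}$.
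\end{proposition}
\begin{proof}
Colour $1$ consists of
\[
 A_0\times(B_1\cup\{y_1,y_3,y_5\}),\quad
 A_1\times(B_0\cup\{y_2,y_3,y_4\}),\quad
 (A_2\cup\{x_1,x_2\})\times B_2
\]
and the bridge $x_1y_5$. Colour $2$ consists of
\[
 A_0\times(B_2\cup\{y_2,y_4\}),\quad
 A_2\times(B_0\cup\{y_1,y_3,y_4,y_5\}),\quad
 (A_1\cup\{x_1,x_2\})\times B_1
\]
and the bridge $x_2y_5$. In each display the first two graphs share just
one vertex, and all three have a shore of size $m$. Hence no cycle in these
colours is longer than $2m$.

In colour $0$, the graphs $A_1\times(B_2\cup\{y_1,y_5\})$ and
$A_2\times(B_1\cup\{y_2\})$ are attached at the cutvertices $y_1$ and $y_2$
to the union of $(A_0\cup\{x_1,x_2\})\times B_0$ and
$\{x_1,x_2\}\times\{y_1,\dots,y_4\}$. A cycle of this union through two
vertices $y_i$ has length four. Any other cycle of it has at most
$|B_0|+1=m$ right vertices.
\end{proof}

In the second table all ten sets have size $m$.
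\begin{equation}\label{tab:two}
\begin{array}{c|ccccc|c}
 &Y_1&Y_2&Y_3&Y_4&v&Y_5\\\hline
F_0&0&1&2&2&2&3\\
F_1&2&2&0&1&2&3\\
F_2&1&0&1&0&0&3\\
u&0&1&0&1&2&3\\\hline
E_1&3&3&0&1&3&2\\
E_2&0&1&3&3&3&2
\end{array}
\end{equation}
Without $u$ and $v$, this is a blow-up of a colouring of $K_{5,5}$ by four
star forests, as in~\cite{DGKRS}.

\begin{proposition}\label{prop:low2}
For $n\ge2$, the four-colouring \eqref{tab:two} of $K_{5n-4,5n-4}$ has no
monochromatic $C_{2n}$. Its upper-left block is a three-colouring of
$K_{3n-2,4n-3}$ with the same property.
\end{proposition}
\begin{proof}
Apart from the pendant edge $uv$, the four colours consist of
\[
\begin{array}{llll}
0:&(F_0\cup E_2\cup\{u\})\times Y_1,&(F_1\cup E_1\cup\{u\})\times Y_3,
  &F_2\times(Y_2\cup Y_4\cup\{v\});\\
1:&(F_0\cup E_2\cup\{u\})\times Y_2,&(F_1\cup E_1\cup\{u\})\times Y_4,
  &F_2\times(Y_1\cup Y_3);\\
2:&F_0\times(Y_3\cup Y_4\cup\{v\}),&F_1\times(Y_1\cup Y_2\cup\{v\}),
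  &(E_1\cup E_2)\times Y_5;\\
3:&E_1\times(Y_1\cup Y_2\cup\{v\}),&E_2\times(Y_3\cup Y_4\cup\{v\}),
  &(F_0\cup F_1\cup F_2\cup\{u\})\times Y_5.
\end{array}
\]
In each line the first two graphs share one vertex and the third is
disjoint from both. Each has a shore of size $m$.
\end{proof}

\subsection{An overview of the upper bounds}

We work in the framework of Ai and Yin~\cite{AY}, to whom the use of
profiles, cores, anchors and core separators in this problem is due. A
sequence of counterexamples converges to a finite weighted profile. For
three colours and asymptotically equal shores, their structural theorem
leaves a wide strip, a permutation profile or a checkerboard. In each we
bound the number of vertices by which the shores can exceed $3m$.

The Latin square is the hardest case. At most six vertices separate its
cores, and a path-insertion inequality charges the surplus vertices to
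these six. Equality in this count is very restrictive, and can be analysed
directly. For four colours, the count of special vertices
in~\cite{DGKRS,BLSmulti} produces a three-coloured rectangle with sides in
the ratio $3:4$. This rectangle forces the pattern in \eqref{tab:two}.

Sections~\ref{sec:profiles} and~\ref{sec:cores} set up profiles and cores.
Sections~\ref{sec:perm} and~\ref{sec:latin} treat three colours with
asymptotically equal shores. The remaining profiles and the main proofs are
in Section~\ref{sec:final}.

\section{Limit profiles and their structure}\label{sec:profiles}

An \emph{$r$-colour profile} has two finite shores $X,Y$ of \emph{types}, a
positive real weight $w(x)$ for each type, and a nonempty set of
\emph{allowed} colours for each pair in $X\times Y$. In the graph of pairs
allowing any given colour, every component must have a vertex cover of
weight at most one. A \emph{cover} will always mean such a vertex cover. A
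rectangle $U\times V$ is \emph{entirely colour $c$} if no other colour is
allowed on it, and \emph{$c$-free} if $c$ is nowhere allowed on it. In the
first case every cover of its component contains $U$ or $V$.

\begin{lemma}\label{lem:extract}
Fix $r$ and $a,b>0$. For infinitely many $n$, let a complete bipartite graph
with shores of sizes $(a+o(1))n$ and $(b+o(1))n$ be $r$-coloured with no
monochromatic $C_{2n}$, or with no monochromatic $P_{2n+1}$. Along a
subsequence there are a fixed profile, with shore weights $a,b$, and
disjoint vertex sets $V_x$ such that:
\begin{enumerate}
\item $|V_x|=(w(x)+o(1))n$ for every type $x$;
\item a colour allowed on $xy$ has $\Omega(n^2)$ edges between $V_x$ and
$V_y$;
\item any other colour has maximum degree $o(n)$ between $V_x$ and $V_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the multicolour regularity lemma with parameters $\eps\ll d$ tending
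slowly to zero. Delete the $o(n^2)$ edges which meet the exceptional set,
lie in an irregular pair, or lie in a pair where their colour has density
below $d$. If clusters have size $\ell$, a matching of $k$ edges in one
monochromatic component of the reduced graph gives monochromatic cycles of
all even lengths up to $2(1-9\eps/d)k\ell$~\cite[Lemmas~14 and~16]{BLS}. By
K\H{o}nig's theorem, every remaining monochromatic component has a vertex
cover of size at most $(1+o(1))n$.

In each colour, merge components into groups for as long as two groups have
at most $2n$ vertices together. A merged group is covered by its smaller
shore. At most one final group has at most $n$ vertices, so there are
boundedly many groups. Classify the vertices by their shore, their group in
each colour, and their membership of the vertex covers.

Pass to a subsequence on which the class sizes divided by $n$ converge, as
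do the edge counts in each colour between classes divided by $n^2$. Take the
classes with positive limit as types, and allow the colours with positive
limit. An allowed pair lies in one group and meets its vertex cover, so
this is a profile. Deleting $o(n)$ vertices from the classes gives (iii).
\end{proof}

We name three configurations in a three-colour profile. The definitions
also apply with the shores interchanged.

A \emph{wide strip} consists of a partition $X=F_0\dotcup F_1\dotcup F_2$
into \emph{rows} and a set $D\subseteq Y$ with $w(D)>1$, such that
$F_c\times D$ is entirely colour $c$ for each $c$. Its rows necessarily
have weight at most one.

A \emph{permutation profile} has $X=F_0\dotcup F_1\dotcup F_2$ with rows of
weight one, and a partition of $Y$ into possibly empty \emph{classes}
$Y_\pi$, $\pi\in S_3$, such that $F_i\times Y_\pi$ is entirely colour
$\pi(i)$. The permutation $\pi$ is \emph{present} if $Y_\pi\ne\varnothing$.

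A \emph{checkerboard profile} has $X=X_0\dotcup X_1\dotcup X_2$ and
$Y=Y_0\dotcup Y_1\dotcup Y_2$, with all parts of weight one. For some
naming of the colours, $X_0\times Y_0$ is red-free, and for
$i,j\in\{1,2\}$ the rectangle $X_i\times Y_j$ is entirely blue if $i=j$ and
entirely green otherwise.

Besides \eqref{eq:AY} and a standard fact about Hamilton paths, we take
only the following finite statements from~\cite{AY}.

\begin{theorem}[{\cite[Theorem~2.7 and Lemma~5.1]{AY}}]\label{thm:AY}
The following hold, after interchanging the shores if necessary.
\begin{enumerate}
\item A three-colour profile with both shores of weight three has a wide
strip, is a permutation profile, or has a monochromatic component whose
shores have weights exactly one and at least two.
\item Suppose that only two colours are allowed on a rectangle $U\times V$
of a profile, where $w(U),w(V)\ge2$. Then $U=U_1\dotcup U_2$ with
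$w(U_1)=w(U_2)=1$, and $V=V_1\dotcup V_2$ with one part possibly empty, so
that $U_i\times V_j$ is entirely one colour for $i=j$ and entirely the
other for $i\ne j$.
\end{enumerate}
\end{theorem}

In~\cite{AY} the weights are rational and are divided by three. Rationality
is no restriction. The statements only compare weights of sets with
integers, and any real weights can be replaced by rational weights which
give the same comparisons.

\begin{corollary}\label{cor:structure}
Consider a three-colour profile with $w(X),w(Y)\ge3$.
\begin{enumerate}
\item If $w(X)=w(Y)=3$, it has a wide strip, is a permutation profile, or
is a checkerboard profile.
\item If $w(Y)>3$, then $w(X)=3$. Moreover, it has a wide strip or is a
permutation profile, with rows in $X$ in either case.
\end{enumerate}
\end{corollary}
\begin{proof}
First consider a red-free rectangle with both sides of weight at least two,
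and apply Theorem~\ref{thm:AY}(ii). If $w(V_j)>1$, the blue and green
components containing $V_j$ have covers $U_1$ and $U_2$. The rest of that
shore is then entirely red to $V_j$, giving a wide strip. Otherwise all
four parts have weight one.

If a red component has shores $A\subseteq X$ and $B\subseteq Y$, both
$(X\setminus A)\times B$ and $A\times(Y\setminus B)$ are red-free. Together
with Theorem~\ref{thm:AY}(i) and the preceding paragraph, this proves (i).

For (ii), scale each shore down to weight three, apply
Theorem~\ref{thm:AY}(i), and return to the original weights. A wide strip
remains a wide strip. In a permutation pattern with rows in $Y$, any one
row serves as the set $D$ of a wide strip. If the rows lie in $X$, each is
entirely joined in one colour to a set of weight greater than one, and so
has weight at most one. The last alternative gives a rectangle missing a
colour, with sides of weight at least two and greater than two, and hence
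a wide strip. Finally, the rows of a wide strip have total weight at most
three, so they partition $X$ and $w(X)=3$.
\end{proof}

\section{Cores and anchors}\label{sec:cores}

From now on we fix a sequence of colourings and its profile as in
Lemma~\ref{lem:extract}, with $r\le4$, and take $n$ large. The actual left
and right shores are $L$ and $R$. In the \emph{cycle case} there is no
monochromatic $C_{2n}$, and we put $\mu=1$. In the \emph{path case} there is
no monochromatic $P_{2n}$, and we put $\mu=0$.

We identify a set of types with the union of its sets $V_x$. The $o(n)$
vertices in no $V_x$ are \emph{exceptional}. Fix $\gamma>0$ so small that
$|V_x|\ge4\gamma n$ for all $x$ and that, whenever $c$ is allowed on $xy$,
at least $3\gamma n$ vertices of either set have $\gamma n$ or more
colour-$c$ neighbours in the other.

A nonempty rectangle $K=U\times V$ which is entirely colour $c$ is a
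\emph{core}. Each of its vertices misses only $o(n)$ colour-$c$ edges to the
other side. A vertex \emph{anchors} $K$ if it has at least $\gamma n$
colour-$c$ neighbours in $U$ or in $V$. In particular, the vertices of $K$
anchor it. The core is \emph{left-active} if it has at least $n$ left
anchors, and \emph{right-active} if it has at least $n$ right anchors.

Two anchors of $K$ can be joined by a path of bounded length which has its
interior in $K$, contains an edge of $K$, and avoids any $o(n)$ other
prescribed vertices. We call this \emph{linking} through $K$. The next two
lemmas are forms of the extension and absorption arguments
in~\cite[Sections~3 and~4]{AY}.

\begin{lemma}\label{lem:extend}
Let $U_i\times V_i$, $1\le i\le h$, be disjoint cores of one colour. Let $C$
be a cycle of that colour with $o(n)$ vertices, containing an edge of each
core. Then
\[
 \tfrac12|C|+\sum_{i}\min\{|U_i\setminus C|,|V_i\setminus C|\}<n.
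\]
\end{lemma}
\begin{proof}
Otherwise choose integers $k_i=\Omega(n)$, each at most the corresponding
minimum, with sum $n-|C|/2$. A balanced bipartite graph with shores of size
$k$, in which each vertex misses at most $(k-2)/4$ edges, has a Hamilton
path between any two opposite vertices; see~\cite[Lemma~3.3]{AY}. We may
therefore replace the chosen edge of the $i$th core by a path through $k_i$
unused vertices of each side. The result is a $C_{2n}$.
\end{proof}

\begin{lemma}\label{lem:rules}
In the following statements, the paths have the colour of the cores, may be
single vertices, and have $o(n)$ vertices in total.
\begin{enumerate}
\item Let both sides of a core $K$ have weight at least one, and take
disjoint paths whose ends anchor $K$. The anchors of $K$ and the vertices
of the paths together include at most $m$ left vertices or at most $m$
right vertices. In particular, $K$ is not both left- and right-active.
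\item Let $K_1,\dots,K_h$, where $h\ge2$, be disjoint cores of one colour
whose lighter sides have total weight greater than one. There are no
disjoint paths $Q_1,\dots,Q_h$ with $Q_i$ joining an anchor of $K_i$ to an
anchor of $K_{i+1}$, indices taken modulo $h$. In the path case with $h=2$,
there is not even one such path $Q_1$. Thus, for $h=2$, at most $\mu$
vertices anchor both cores.
\end{enumerate}
If only $P_{2n+1}$ is excluded, then \textup{(ii)} holds as in the path
case, and \textup{(i)} holds whenever a side of $K$ has weight greater than
one.
\end{lemma}
\begin{proof}
Suppose (i) fails. Each side of $K$ has at least $n-o(n)$ vertices. By adding
$o(n)$ anchors as trivial paths, we may arrange that $K$ and the paths
together contain at least $n$ vertices of each shore. Link the paths
cyclically through $K$, or take a four-cycle in $K$ if there are no paths.
The resulting cycle violates Lemma~\ref{lem:extend}. If a side of $K$ has
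weight greater than one, the $C_{2n}$ so obtained has a neighbour in that
side off the cycle, and so gives a $P_{2n+1}$.

For (ii), link consecutive paths through the cores and apply
Lemma~\ref{lem:extend}. Given only $Q_1$, continue it into an edge of each
core. The replacements in the proof of Lemma~\ref{lem:extend} then give a
path with more than $2n$ vertices.
\end{proof}

\begin{lemma}\label{lem:strip}
If a three-colour profile with $w(X)=3$ has a wide strip with rows in $X$,
then $|L|\le3m$.
\end{lemma}
\begin{proof}
Every left vertex anchors one of the three cores $F_c\times D$. These are
right-active, so each has at most $m$ left anchors.
\end{proof}

\section{Permutation profiles and checkerboards}\label{sec:perm}

In this section and the next there are three colours, and
\[
 |L|=3m+s,\qquad |R|=3m+t,\qquad s,t\ge1.
\]

\subsection{Permutation profiles}

In a permutation profile with rows in $X$, the \emph{cell} $(i,c)$ is the
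rectangle $F_i\times\bigcup_{\pi(i)=c}Y_\pi$. Its \emph{weight} $\rho_{ic}$
is that of its right side. The cells of $\pi$ are the three cells
$(i,\pi(i))$. We define anchors in the same way for an empty cell.

A cell of weight below one has fewer than $m$ right anchors. By
Lemma~\ref{lem:rules}(i), no cell is therefore both left- and right-active.
Every left vertex anchors a cell of each present permutation, and every
right vertex anchors a cell in each row. Since $s,t\ge1$, we obtain:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item every present permutation has a left-active cell;
\item a left-active cell has weight at most one and at most $m$ right
anchors;
\item every row has a cell which is not left-active.
\end{enumerate}
In particular, every class has weight at most one. A permutation profile is
\emph{Latin} if the present permutations are the three of one parity.

\begin{lemma}\label{lem:perm}
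If the profile is a permutation profile with rows in $X$ and $w(Y)=3$, and
it is not Latin, then $s\le\mu$ or $s+t\le6\mu$.
\end{lemma}
\begin{proof}
Assume $s>\mu$, and call a cell \emph{idle} if it is not left-active. The
weights in each row, and in each colour, sum to three. For any labelling
$i,j,k$ of the rows and $c,d,e$ of the colours, we claim:
\begin{quote}
$(*)$ If both permutations through $(k,d)$ are present and $\rho_{ke}<2$,
then $(k,d)$, $(i,c)$ and $(j,c)$ are not all idle.
\end{quote}
Otherwise at least $s$ left vertices anchor none of these three cells. Each
anchors a cell of both permutations through $(k,d)$, and so anchors $(i,e)$
and $(j,e)$. These two cells have total weight $3-\rho_{ke}>1$, contrary to
Lemma~\ref{lem:rules}(ii). We call $(k,d)$ the centre of $(*)$.

If every cell has weight one, the class weights depend only on parity. As
the profile is not Latin, all six permutations are then present; in this
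case let $(k,d)$ be any idle cell. Otherwise let $(k,d)$ have maximum
weight, so that $\rho_{kd}>1$. In both cases $(k,d)$ is idle, both its
permutations are present, and $\rho_{kc},\rho_{ke}<2$.

By $(*)$ and (A1), the left-active cells meet both columns and both diagonals
of the array $\{i,j\}\times\{c,e\}$. They therefore include one of its rows,
say $(i,c)$ and $(i,e)$. Then $(i,d)$ is idle and $\rho_{id}\ge1$.

Suppose first that $\rho_{kd}>1$. Then $\rho_{jd}<1$, so one of $(j,c)$ and
$(j,e)$ has weight greater than one; say $(j,c)$ is idle. Write a
permutation as $(\pi(i),\pi(j),\pi(k))$. Both $(e,c,d)$ and $(c,e,d)$ are
present. If $(d,c,e)$ is present too, then $(*)$ with centre $(j,c)$ forces
$\rho_{je}=2$. By maximality $\rho_{kd}=2$, so $(e,c,d)$, $(c,e,d)$ and
$(d,e,c)$ already have total weight three. Hence $(d,c,e)$ is absent, and
$(d,e,c)$ has weight one. Now $\rho_{je}>1$ and $\rho_{jc}\le1$, and $(*)$
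fails with centre $(j,e)$.

Thus every cell has weight one. By $(*)$, both $(j,c)$ and $(j,e)$ are
left-active, so all three cells of colour $d$ are idle. Using $(*)$ again,
all other cells are left-active. At least $s$ left vertices anchor no cell
of colour $d$, and at least $t$ right vertices anchor no cell of colour $c$.
Each of these $s+t$ vertices anchors at least three cells, and hence two of
the same colour. By Lemma~\ref{lem:rules}(ii), each colour admits at most
$2\mu$ such vertices.
\end{proof}

\subsection{Checkerboards}

\begin{lemma}\label{lem:checker}
If the profile is a checkerboard profile, and is not a permutation profile
with rows in either shore, then $s,t\le2\mu$.
\end{lemma}
\begin{proof}
Put $K_{ij}=X_i\times Y_j$ for $i,j\in\{1,2\}$. Every cover of the component
of $K_{ij}$ equals $X_i$ or $Y_j$. Suppose a type $y\in Y_0$ allows blue
with a type of $X_i$, where $i\in\{1,2\}$. That blue component has cover
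$X_i$, so $y$ allows no blue outside $X_i$. Hence $X_0\times\{y\}$ is
entirely green. The same reasoning for green shows that $y$ allows no green
with $X_1\cup X_2$. Thus $X_{3-i}\times\{y\}$ is entirely red. These
statements also hold with blue and green interchanged, and after
transposition.

In particular, each type of $Y_0$ is entirely red to $X_1$ or to $X_2$. Call
$Y_0$ \emph{split} if none of its types allows red with both $X_1$ and $X_2$.
Each type of a split $Y_0$ sees the three parts of $X$ entirely in three
different colours. Define this notion for $X_0$ by transposition.

\emph{We may assume that neither part is split.} Suppose that $Y_0$ is
split. As this is not a permutation profile, some $x\in X_0$ allows a
colour other than red with some $y\in Y_1\cup Y_2$. By symmetry, let the
colour be blue and $y\in Y_1$. The component of $K_{11}$ then has cover
$Y_1$, and $\{x\}\times Y_0$ is entirely green. Since $Y_0$ is split, it is
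entirely green to $X_0$, blue to $X_2$ and red to $X_1$.

The component of $K_{22}$ now has cover $X_2$, which forbids blue on
$X_0\times Y_2$. Green is forbidden there too, since $X_0\times Y_0$ is not
blue. So $(X_0\cup X_1)\times(Y_0\cup Y_2)$ is a red and green
checkerboard, and $X_2\times Y_1$ is blue-free. In this new description,
with blue in the role of red, $X_2$ is not split, and the type $y$ shows
that $Y_1$ is not split.

Let $R^*$ be the set of right vertices which, for some $i$, anchor neither
$K_{i1}$ nor $K_{i2}$. Such a vertex is red to all but $2\gamma n$ vertices
of $X_i$. The set $R^*$ consists of $Y_0$ and some exceptional vertices.

\emph{We claim that $|R^*|\le m$.} Some type of $Y_0$ allows red with both
$X_1$ and $X_2$; suppose it is entirely red to $X_1$. Let $T_1$ consist of
the types of $Y_0$ which are entirely red to $X_1$, and put
$T_2=Y_0\setminus T_1$. At least $3\gamma n$ vertices of $X_2$ anchor the red
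core $K=X_1\times T_1$. Each exceptional vertex of $R^*$ therefore anchors
$K$ or has $\gamma n$ red neighbours which do. Cover these vertices by
disjoint red paths with one or three vertices, whose ends anchor $K$.

If $T_2=\varnothing$, then $K$ is left-active and Lemma~\ref{lem:rules}(i)
proves the claim. Otherwise add a five-vertex path in the red core
$X_2\times T_2$ whose ends anchor $K$, and link all the paths cyclically
through $K$. Since $w(T_1),w(T_2)<1$, the quantity bounded in
Lemma~\ref{lem:extend} is at least $|R^*|$. This proves the claim.

The analogous set $L^*$ also has at most $m$ vertices. For each $j$, the more
than $2m$ vertices of $L\setminus L^*$ anchor $K_{1j}$ or $K_{2j}$. One of
these cores is left-active, so at most $m$ right vertices anchor both. A
vertex of $R\setminus R^*$ anchors both for some $j$, or else anchors the
two blue cores or the two green cores. Thus $|R|\le3m+2\mu$, and the bound
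for $L$ is symmetric.
\end{proof}

\section{Latin cores}\label{sec:latin}

Let the profile be Latin, with both shores of weight three. Label its
classes $Y_j$ so that $F_i\times Y_j$ has colour $i+j$, with indices in
$\Z/3\Z$. In this section the \emph{cell} $(i,j)$ means $F_i\times Y_j$. The
nine cells form three rows, three columns and three \emph{diagonals}
$D_k=\{(i,j):i-j=k\}$. Transposition, translations and the map
$(i,j)\mapsto(-i,-j)$ preserve this setting, up to renaming colours.

Every left vertex anchors a cell in each column, and every right vertex a
cell in each row. Let $A_i$ consist of the left vertices which anchor
exactly the cells of row $i$, and $B_j$ of the right vertices which anchor
exactly those of column $j$. All other vertices are \emph{corner vertices};
they are exceptional. Each row has a right-active cell and each column a
left-active cell, so $|A_i|,|B_j|\le m$.

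\subsection{Gates}

The graph $\Gamma_c$ has as nodes the corner vertices and the three cells of
colour $c$. It contains the colour-$c$ edges between corner vertices, and
joins each corner vertex to those of the three cells which it anchors. By
Lemma~\ref{lem:rules}(ii), no cycle of $\Gamma_c$ contains two cells. In the
path case, no component does.

\begin{lemma}\label{lem:gates}
Two cells of $\Gamma_c$ can be chosen so that each is either the only cell
in its component, or is separated from both other cells by one corner
vertex.
\end{lemma}
\begin{proof}
No block of $\Gamma_c$ contains two cells. Consider the incidence forest of
the nodes and blocks of $\Gamma_c$. If the three cells lie in one tree, let
$\nu$ be their median. Choose two cells which are neither equal nor adjacent
to $\nu$. For each, the node two steps towards $\nu$ is a corner vertex
separating it from the other cells. Otherwise choose a cell which is alone
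in its component, and any second cell. If necessary, apply the same
argument to the second, with $\nu$ the third cell.
\end{proof}

Fix these separating vertices and call them \emph{gates}. The \emph{load} of
a vertex is the number of times it is chosen, over all three colours. The
total load is at most $6\mu$. Any two cells of colour $c$ include a chosen
one, which gives the first of the following facts.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item If two cells are connected in $\Gamma_c$, some gate of colour $c$ lies
on every path between them.
\end{enumerate}
A corner vertex which is not a gate thus anchors at most one cell of each
colour. Its three cells must form a diagonal. Say that a corner vertex
\emph{reaches} a cell of colour $c$ if it anchors it, or has a colour-$c$
edge to a corner vertex which anchors it and is not a gate. A vertex
reaching $j\ge2$ cells of one colour is the gate of each chosen cell among
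them. Hence:
\begin{enumerate}[label=\textup{(G\arabic*)},start=2]
\item The load of a vertex is at least the number of cells it reaches minus
the number of colours among them.
\item At most $\mu$ vertices reach two given cells of the same colour.
\end{enumerate}

For a diagonal $D$, let $U_D$ be the set of left corner vertices which are
not gates and which anchor $D$, and put $p_D=|U_D|$. If $p_D>0$, every right
corner vertex which is not a gate also anchors $D$, since otherwise it would
reach a fourth cell. Let $T_D$ be the set of right vertices anchoring no
cell of $D$; these are corner vertices. For $y\in T_D$, let $c_D(y)$ be the
number of colours on the edges from $y$ to $U_D$, and put
\[
 \ell_D=\sum_{y\in T_D}c_D(y).
\]
Each colour counted by $c_D(y)$ gives a cell of $D$ which $y$ reaches but
does not anchor. If there are $z$ left gates, (G2) therefore yields
\begin{equation}\label{eq:budget}
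 z+\sum_D\ell_D\le6\mu.
\end{equation}

\subsection{An insertion inequality}

Put $d_i=m-|A_i|\ge0$. The cell of $D$ in row $i$ is \emph{full} if
$p_D>d_i$. A full cell $K$ is left-active, so it has $m-k_K$ right anchors
for some $k_K\ge0$. For any three full cells, at least $t+\sum k_K$ right
vertices anchor none of them.

\begin{lemma}\label{lem:insert}
\leavevmode
\begin{enumerate}
\item If all three cells of $D$ are full, then $\ell_D\ge t+p_D-1$.
\item If $t>\mu$ and two diagonals are full in the same two rows, each of
them satisfies $\ell_D\ge t+p_D-1-\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal K$ be a nonempty set of full cells of $D$. Let $S\subseteq T_D$
be such that every edge between $S$ and $U_D$ has the colour of a cell in
$\mathcal K$. For each $K\in\mathcal K$, cover $U_D$ by disjoint paths in its
colour which alternate between $U_D$ and $S$ and have both ends in $U_D$.
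Choose the paths to use the largest possible number $g_K$ of vertices of
$S$. By Lemma~\ref{lem:rules}(i), $g_K\le k_K$.

There are $p_D-g_K$ paths, so among any $g_K+2$ vertices of $U_D$, two are
ends of different paths. An unused vertex of $S$ therefore has at most
$g_K+1$ neighbours in $U_D$ in this colour. Call $y\in S$ \emph{free} if it
is unused for every $K\in\mathcal K$. For such a vertex,
$p_D\le\sum g_K+c_D(y)$, and so
\begin{equation}\label{eq:insert}
 \ell_D\ge|S|-1+c_D(y)\ge|S|-\sum_{K\in\mathcal K}g_K+p_D-1.
\end{equation}

For (i), take $\mathcal K=D$ and $S=T_D$. Then $|S|\ge t+\sum k_K$, so there
are at least $t$ free vertices, and \eqref{eq:insert} applies.

For (ii), we may assume that $D_1,D_2$ are full in rows $1,2$, and that
$D=D_1=\{(1,0),(2,1),(0,2)\}$. The cells $(1,0),(2,1),(1,2),(2,0)$ are full.
A right vertex anchoring none of the first three is a corner vertex which
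anchors $(1,1)$. By (G3), at most $\mu$ of these vertices reach $(0,2)$. Let
$S$ consist of the others, and put $\mathcal K=\{(1,0),(2,1)\}$. Then
$|S|\ge t-\mu+\sum_{K\in\mathcal K}k_K$, and \eqref{eq:insert} applies again.
\end{proof}

\subsection{The Latin-core theorem}

\begin{theorem}\label{thm:latin}
A Latin profile cannot occur in the path case, or in the cycle case with
$\{s,t\}=\{2,5\}$.
\end{theorem}
\begin{proof}
In both cases there are fewer than $s+t$ gates. After transposition we may
assume that
\[
 \sigma:=s-z=\sum_Dp_D-\sum_id_i\ge1.
\]
Name the diagonals $D,D',D''$ so that their values $p_D$ are
$p\ge p'\ge p''$, and order the numbers $d_i$ as $d\le d'\le d''$. No row
consists of full cells, so $p''\le d$. Hence
\begin{equation}\label{eq:sigma}
 1\le\sigma\le(p-d'')+(p'-d').
\end{equation}
Either $p'>d'$, and $D,D'$ are full in the same two rows, or $p>d''$, and
all cells of $D$ are full. In the path case Lemma~\ref{lem:insert} gives
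$\ell_D\ge1$, contrary to \eqref{eq:budget}. In the cycle case $s+t=7$, and
\eqref{eq:budget} becomes
\begin{equation}\label{eq:budget2}
 \ell_D+\ell_{D'}+\ell_{D''}\le6-z=t-1+\sigma.
\end{equation}

\medskip\noindent\emph{Case 1: $p'>d'$.}
Let $f$ of the diagonals $D,D'$ have all three cells full.
Lemma~\ref{lem:insert} gives $\ell_D+\ell_{D'}\ge2t-4+f+p+p'$. With
\eqref{eq:sigma} and \eqref{eq:budget2}, we obtain $t+f+d'+d''\le3$. If
$d''=0$ then $f=2$, which is impossible. Thus $t=2$, $d''=1$, $d'=d=0$ and
$f=0$. It follows that $p=p'=1$, $p''=0$, $\sigma=1$ and $z=4$. Translate so
that $d_0=1$ and $\{D,D'\}=\{D_1,D_2\}$.

Both $U_{D_1}$ and $U_{D_2}$ are nonempty, so every right corner vertex is a
gate. The right gates have total load at most two, while $|R|=3m+2$. Hence
there are exactly two, each of load one, and every $B_j$ has size $m$.

Neither right gate can anchor a full cell, so both anchor $(1,1)$ and
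$(2,2)$. Each anchors $(0,1)$ or $(0,2)$, since a vertex of
$T_{D_1}\cap T_{D_2}$ has load at least two. By (G3), they do not anchor the
same one of these. Thus $(1,1),(2,2),(0,1),(0,2)$ are all right-active.
Each already has $m$ left anchors which are not gates. All four left gates
must therefore anchor $(2,1)$ and $(1,2)$, contrary to (G3).

\medskip\noindent\emph{Case 2: $p'\le d'$.}
Now $\sigma\le p-d''$ and all cells of $D$ are full. By
Lemma~\ref{lem:insert}(i) and \eqref{eq:budget2},
\[
 t+p-1\le\ell_D\le6-z\le t+p-1-d''.
\]
Equality holds throughout. Thus every $A_i$ has size $m$, $p'=p''=0$ and
$z=s-p$. Put $T=T_D$. Equality holds in \eqref{eq:insert} for each of the at
least two free vertices, so
\[
 c_D(y)=1\quad(y\in T),\qquad
 |T|=t+\sum_{K\in D}k_K,\qquad
 \sum_{K\in D}g_K=\sum_{K\in D}k_K=p-1.
\]
As $z+|T|=6$, the right gates are exactly the vertices of $T$, and all gates
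have load one. The formula for $|T|$ shows that each vertex of
$R\setminus T$ anchors exactly one cell of $D$. It cannot be a corner
vertex, since it would then anchor all of $D$. Therefore $T$ is the set of
right corner vertices, and $|B_j|=m-k_K$ for the cell $K$ of $D$ in column
$j$.

\emph{Suppose that $p=1$.} All $A_i,B_j$ have size $m$, and the corner
vertices span a $K_{2,5}$. By Lemma~\ref{lem:rules}(i), no cell is anchored
by corner vertices of both shores, and no cycle of $\Gamma_c$ contains a
cell. The three graphs $\Gamma_c$ have ten nodes each and at least
$21+10=31$ edges in total. Their cycle ranks therefore sum to at least four.

The cycle rank of $\Gamma_c$ is $\max\{l_c-1,0\}$, where $l_c$ counts the
vertices on the larger side of the $K_{2,5}$ with both edges of colour $c$.
Hence the whole $K_{2,5}$ has one colour. The graph of that colour has at
most $9+4$ edges. The other two are disconnected forests, with at most eight
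edges each. The total is at most $29$, a contradiction.

\emph{Suppose that $p\ge2$.} A free vertex is joined to all of $U_D$ in one
colour. The corresponding cell has $g_K=k_K=p-1$, and the other two have
$k_K=0$. Translate so that this cell is $(0,0)$, and thus $D=D_0$. Then
$|B_0|=m-p+1$ and $|B_1|=|B_2|=m$. Each vertex of $T$ is joined to all of
$U_D$ in one colour, and this must be colour $0$, since $g_K=0$ for the
other two cells.

A vertex of $T$ reaches $(0,0)$ and has load one. By (G2), it anchors exactly
three cells, one in each row and none in $D$, and these include cells of
colours $1$ and $2$. There are four possibilities:
\[
\begin{array}{c|c|c|c}
 &\text{cells anchored}&\text{pair of one colour reached}&
 \text{colour of the pair}\\\hline
y_1&(0,1),(1,2),(2,0)&(0,0),(1,2)&0\\
y_2&(0,2),(1,0),(2,1)&(0,0),(2,1)&0\\
y_3&(0,1),(1,0),(2,0)&(0,1),(1,0)&1\\
y_4&(0,2),(1,0),(2,0)&(0,2),(2,0)&2
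\end{array}
\]
By (G3), each occurs at most once, and the vertex is a gate only in the
listed colour. Since $|T|=t+p-1\le4$, we have $t=2$, $s=5$ and
$|T|=p+1\ge3$.

Each of $(1,0),(2,0)$ is anchored by at least $p$ vertices of $T$, and each of
$(0,1),(0,2)$ by at least one. These four cells are thus right-active, and
each has $m$ left anchors in the sets $A_i$. Let $x$ be a left gate. By
Lemma~\ref{lem:rules}(i), it anchors none of the four cells. For the same
reason, it is joined in the colour of such a cell to at most one of the
cell's anchors in $T$.

In particular, $x$ anchors $(0,0)$. A colour-$0$ edge from $x$ to $T$ would
start a path through $p$ vertices of $T$ and all of $U_D$, ending in $U_D$.
This contradicts Lemma~\ref{lem:rules}(i) at $(0,0)$. Hence $x$ has two edges
to $T$ of the same colour, which is $1$ or $2$.

Suppose the colour is $1$. Every vertex of $T$ anchors $(0,1)$ or $(1,0)$, so
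the two neighbours are $y_1$ and one of $y_2,y_4$. Neither is a gate of
colour $1$. By (G1), $x$ lies on every path of $\Gamma_1$ between $(0,1)$ and
$(1,0)$. Thus only one left gate can behave in this way, and only if $y_3$
does not occur. Likewise, only one left gate can have two edges of colour
$2$ to $T$, and only if $y_4$ does not occur. We conclude that
\[
 5-p=z\le4-|T|=3-p,
\]
a contradiction.
\end{proof}

\section{Four-class profiles and the main theorems}\label{sec:final}

\subsection{Three colours with shore weights three and four}

We return to the notation $(i,c)$ for cells from Section~\ref{sec:perm}.

\begin{lemma}\label{lem:fourclass}
In a permutation profile with rows in $X$ and $w(Y)\ge4$, suppose that each
present permutation has a cell of weight at most one. After relabelling
rows and colours, the present permutations are the four with $\pi(2)\ne2$,
and each class has weight one.
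\end{lemma}
\begin{proof}
Each cell belongs to one even and one odd permutation. We may thus regard
the cells as the edges of a $K_{3,3}$ on $S_3$. Choose a minimal set of cells
of weight at most one which covers the present permutations. It is a star
forest, and it has at least four edges because $w(Y)\ge4$. Such a forest in
$K_{3,3}$ consists of two stars with two edges each, whose centres have
opposite parity. To attain total weight four, the centres must be absent
and the leaves must have weight one. Label the common cell of the centres
$(2,2)$.
\end{proof}

We name the four classes $Y_1,\dots,Y_4$ so that their colours towards
$F_0,F_1,F_2$ agree with \eqref{tab:two}. Each of the four \emph{light} cells
$(i,c)$ with $i,c\in\{0,1\}$ contains a single class. The cells
$(0,2),(1,2),(2,0),(2,1)$ have weight two.

\begin{proposition}\label{prop:unbalanced}
For large $n$, we have $K_{3m+1,4m+2}\to_3C_{2n}$.
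\end{proposition}
\begin{proof}
A sequence of counterexamples has a profile with $w(X)=3$ and $w(Y)=4$. By
Corollary~\ref{cor:structure}(ii) and Lemma~\ref{lem:strip}, it is a
permutation profile with rows in $X$. By (A1) and (A2),
Lemma~\ref{lem:fourclass} applies, and all four light cells are left-active.
They have at most $4m$ right anchors together. Every other right vertex
anchors both $(0,2)$ and $(1,2)$. Hence $|R|\le4m+1$ by
Lemma~\ref{lem:rules}(ii).
\end{proof}

\subsection{Four colours}

The first two paragraphs of the next proof are a weighted form of the
argument for~\cite[Theorem~1]{BLSmulti}.

\begin{lemma}\label{lem:fivefive}
Let a four-colour profile have both shores of weight five. After
interchanging the shores and relabelling, there are partitions
\[
 X=F_0\dotcup F_1\dotcup F_2\dotcup E_1\dotcup E_2,\qquad
 Y=Y_1\dotcup\cdots\dotcup Y_5
\]
into sets of weight one with the following properties.
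\begin{enumerate}
\item The rectangles $F_i\times Y_j$ with $j\le4$ are entirely coloured as in
\eqref{tab:two}.
\item The classes $Y_1,\dots,Y_4$ form two pairs, with unions $W_1,W_2$. The
rectangle $E_l\times W_l$ is entirely colour $3$. If $Y_j\subseteq W_{3-l}$,
then $E_l\times Y_j$ has entirely the colour of the light cell containing
$Y_j$.
\item The rectangle $(F_0\cup F_1)\times Y_5$ is entirely colour $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a minimum cover of each component. For a component with an edge, let
the cover have weights $p,q$ in $X,Y$, and let its other types have weights
$p',q'$. Its left shore is a vertex cover, so $q\le p'$. Weighting a pair by
the product of its weights, its edges have total weight at most
$pq+pq'+qp'\le p'+q'$. Sum over all four colours. If the chosen covers have
total weight $h$, we obtain $25\le40-h$, and so $h\le15$.

A type in no chosen cover of colour $c$ has a colour-$c$ neighbourhood of
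weight at most one. Every type therefore belongs to a chosen cover. Call it
\emph{special} if it belongs to just one. The special types have weight at
least $20-h\ge5$, so those of some colour, say $3$, have weight at least
$5/4$. They lie in at least two components. Two of them in opposite shores
must be joined in colour $3$, so all lie in one shore, say $X$. Each has a
colour-$3$ neighbourhood of weight at least two, so they lie in exactly two
components.

Let these components have right shores $W_1,W_2$ and covers $E_l\dotcup Q_l$,
where $E_l\subseteq X$ and $Q_l\subseteq Y$. Now put
$q=w(Q_1\cup Q_2)\le3/4$. Colour $3$ is not allowed between
\[
 X'=X\setminus(E_1\cup E_2)\quad\text{and}\quad
 Y'=(W_1\cup W_2)\setminus(Q_1\cup Q_2),
\]
whose weights are at least $3+q$ and $4-q$. By
Corollary~\ref{cor:structure}(ii), $w(X')=3$. Hence $q=0$, each $E_l$ has
weight one and is the whole left shore of its component, and
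$Y'=W_1\cup W_2$.

Each $y\in Y'$ allows a colour $c\ne3$ with some type of $E_1\cup E_2$. If $y$
lies in a colour-$c$ core $F\times V$ with $F\subseteq X'$ and $w(F)=1$, the
cover of its component cannot be $F$. It therefore contains $V$, and
$w(V)\le1$. This excludes a wide strip in $X'\times Y'$, which is thus a
permutation profile with rows in $X'$. It also shows that
Lemma~\ref{lem:fourclass} applies. This proves (i) and gives
$w(W_1)=w(W_2)=2$.

The same argument shows that, for $j\le4$, the only colours allowed between
$Y_j$ and $E_1\cup E_2$ are $3$ and the colour of the light cell of $Y_j$.
Moreover, the component of that cell has cover $Y_j$. The light cells thus
lie in four different components, two in each of the colours $0,1$. A type
of $E_1$ belongs to at most one of these components in each colour, and it
does not allow colour $3$ with $W_2$. Hence $W_2$ is a union of two classes,
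and $E_1$ is entirely colour $3$ to the other two. The same holds for $E_2$,
proving (ii).

Put $Y_5=Y\setminus Y'$. The components of colours $0,1$ containing $F_0$,
$F_1$ or $E_1$ are covered by classes in $Y'$. These colours are therefore
not allowed between $F_0\cup F_1\cup E_1$ and $Y_5$. It follows that
$E_1\times Y_5$ is entirely colour $2$. The colour-$2$ components containing
$F_0$ and $F_1$ have covers $F_0$ and $F_1$, so they cannot meet $Y_5$. This
proves (iii).
\end{proof}

\begin{proposition}\label{prop:four}
If there are four colours and both shores of the profile have weight five,
then $|L|,|R|\le5m+\mu$. If only $P_{2n+1}$ is excluded, then
$|L|,|R|\le5m$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:fivefive}. The two cores $E_l\times W_l$ and the cells
$(0,2),(1,2),(2,0)$ have sides of weights one and two. Each is right-active
and so has at most $m$ left anchors. A left vertex anchoring none of these
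five cores has fewer than $\gamma n$ edges of each colour $0,2,3$ to each of
$Y_2,Y_4$. It therefore anchors the colour-$1$ cores $F_0\times Y_2$ and
$F_1\times Y_4$. There are at most $\mu$ such vertices, so $|L|\le5m+\mu$.

Adding $E_1$ or $E_2$ to a light cell gives a core with left side of weight
two. These four cores and $(F_0\cup F_1)\times Y_5$ each have at most $m$
right anchors. A right vertex anchoring none of them anchors both $(0,2)$
and $(1,2)$. Hence $|R|\le5m+\mu$.

We used Lemma~\ref{lem:rules}(i) only for cores with a side of weight two.
The last assertion follows from the final sentence of that lemma.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $a\le3m$, split the smaller shore into three sets of size at most $m$, and
colour each edge by the set it meets. Propositions~\ref{prop:low1}
and~\ref{prop:low2} give the other negative cases.

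For the positive cases, it suffices to treat the three minimal hosts. The
first is \eqref{eq:AY}, and $K_{3n-2,4n-2}$ is
Proposition~\ref{prop:unbalanced}. If $K_{3n-1,3n+2}$ failed for infinitely
many $n$, we would obtain a profile with both shores of weight three and
$\{s,t\}=\{2,5\}$. Apply Corollary~\ref{cor:structure}(i).
Lemma~\ref{lem:strip} excludes a wide strip. Lemma~\ref{lem:perm} and
Theorem~\ref{thm:latin} exclude permutation profiles, and
Lemma~\ref{lem:checker} excludes the remaining checkerboards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Proposition~\ref{prop:low2} treats $b\le5n-4$. If no $\eps$ works for
$b\ge5n-3$, there is a sequence of counterexamples with $n\to\infty$ and
$a\ge(5-o(1))n$. Delete vertices so that $a\le b=5m+2$. Both shores of the
resulting profile have weight five, contrary to
Proposition~\ref{prop:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
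Splitting one shore of $K_{3m,3m}$ into three sets of size $m$ shows that
$\br_3(P_{2n})\ge3n-2$. For the upper bound, apply
Corollary~\ref{cor:structure}(i) in the path case with $s=t=1$. As $\mu=0$,
Lemmas~\ref{lem:strip}, \ref{lem:perm} and~\ref{lem:checker} and
Theorem~\ref{thm:latin} exclude every alternative. Thus
$\br_3(P_{2n})=3n-2$. It follows that
$\br_3(P_{2n+1})\le\br_3(P_{2n+2})=3n+1$. Equality holds because, in the
Latin colouring of $K_{3n,3n}$ with classes of size $n$, every monochromatic
component has $2n$ vertices.

For four colours, delete $u$ and $v$ from \eqref{tab:two}. Every
monochromatic component of the resulting $K_{5m,5m}$ has a shore of size $m$,
and so contains no $P_{2n}$. By Proposition~\ref{prop:four},
$K_{5m+1,5m+1}\to_4P_{2n+1}$ for large $n$. Hence
$\br_4(P_{2n})=\br_4(P_{2n+1})=5n-4$.
\end{proof}

\section*{Declaration on the use of generative AI}
The arguments and the text of this paper were produced by an AI system,
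building on the cited work. The proofs have not been verified by computer.

\end{document}
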